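# Sharp regularity for non-local almost minimal boundaries and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a flat almost minimal boundary for the fractional perimeter, with modulus $\rho$, is $C^1$ as soon as $\sqrt\rho$ satisfies the Dini condition, and is $C^{1,\alpha/2}$ when $\rho(t)=O(t^\alpha)$. Examples show that the Dini condition is sharp, and that the exponent is sharp for every $\alpha<2s$. The estimates are uniform as $s\to1$. As applications we find the optimal Hölder exponent, endpoint included, for sets with prescribed non-local mean curvature in $L^p$, and we estimate the singular set.

## 1. Introduction

This article determines how far a set may be from minimizing the fractional perimeter $J_s$ before its flat boundary points cease to be regular. Following Caputo and Guillen [CG], we call a set almost minimal if no change inside a ball of radius $r$ lowers its energy by more than $\rho(r)r^{n-s}$. The dividing line turns out to be

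$$\int_0 \frac{\sqrt{\rho(t)}}{t}\,dt<\infty. \tag{D}$$

**Theorem 1.1.** *Let $n\ge2$ and $s_0,\gamma\in(0,1)$. There are $\delta_0,C>0$, depending only on $n,s_0,\gamma$, with the following property. Let $s\in[s_0,1)$, let $\rho:(0,1)\to[0,\delta_0]$ be non-decreasing, and let $E$ be $(J_s,\rho,1)$-minimal and $\delta_0$-flat in $B_1$. Set*

$$\omega(r)=r^\gamma\Big(1+\int_r^1\frac{\sqrt{\rho(t)}}{t^{1+\gamma}}\,dt\Big).$$

*(i) $E$ is $C\omega(r)$-flat in $B_r(x)$ for all $x\in\partial E\cap B_{1/2}$ and $r\le1/8$.*

*(ii) If (D) holds, then $\partial E\cap B_{1/2}$ is a $C^1$ hypersurface, and its outer normal satisfies*

$$|\nu(x)-\nu(y)|\le C\Big(\omega(r)+\int_0^r\frac{\sqrt{\rho(t)}}{t}\,dt\Big),\qquad r=|x-y|.$$

*In particular, it is $C^{1,\alpha/2}$ if $\rho(t)=O(t^\alpha)$ with $0<\alpha<2\gamma$.*

Both the hypothesis and the conclusion of (ii) are optimal.

**Theorem 1.2.** *Let $\rho:(0,1]\to(0,\infty)$ be non-decreasing, with $t^{-\alpha}\rho(t)$ non-increasing for some $\alpha\in(0,2s)$. For every $\delta>0$ there is a Lipschitz subgraph $E$, with $0\in\partial E$, which is $(J_s,\rho,1)$-minimal and $\delta$-flat in $B_1$ and has the following property. If (D) fails, $\partial E$ has no tangent plane at $0$. If (D) holds, there are $c>0$ and nonzero points $x_j\to0$ of $\partial E$ with*

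$$|\nu(x_j)-\nu(0)|\ge c\int_0^{|x_j|}\frac{\sqrt{\rho(t)}}{t}\,dt .$$

For such $\rho$ and $\gamma>\alpha/2$, the function $\omega(r)$ is bounded by a multiple of $\int_0^r\sqrt{\rho}\,dt/t$, so the two estimates match.

We give two applications. Let $\Sigma_E$ be the set of points of $\partial E\cap\Omega$ near which $\partial E$ is not a $C^1$ hypersurface.

**Theorem 1.3.** *Let $n/s<p\le\infty$ and $g\in L^p(\Omega)$. Suppose $E$ minimizes $J_s(F;\Omega)+\int_{F\cap\Omega}g$ among the sets $F$ that agree with $E$ outside $\Omega$. Then $(\partial E\cap\Omega)\setminus\Sigma_E$ is locally $C^{1,a_p}$, where*

$$a_p=\frac{sp-n}{p+1},\qquad a_\infty=s.$$

*The statement is false for every larger exponent.*

**Theorem 1.4.** *If $E$ is $(J_s,\rho,d)$-minimal in $\Omega$ and (D) holds, then $\Sigma_E$ has Hausdorff dimension at most $n-3$. If $s$ is close enough to $1$, depending only on $n$, the dimension is at most $n-8$. A negative bound means that $\Sigma_E$ is empty.*

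The terminology is explained in Section 2.

For the classical perimeter, condition (D) and the exponent $\alpha/2$ go back to Tamanini [T], and flatness without a Dini condition to Ambrosio and Paolini [AP]. The classical analogue of $a_p$ was found by Schmidt and Schütt [SS1, SS2].

The non-local theory starts with the work of Caffarelli, Roquejoffre and Savin [CRS] on minimizers. The main theorem of [CG] requires $\rho^{1/m}$ to be Dini for some $m>n+s$, and gives the exponent $\alpha/m$ for $\rho(t)=Ct^\alpha$, $\alpha\le s$. Dipierro, Savin, Valdinoci and Villa [DSVV] recently treated these power moduli by a new argument, and proved the bound $n-3$ for them. They reach every exponent below the positive root of $(n+s-\alpha)x^2+(n+s+2-2\alpha)x=\alpha$, a number smaller than $\alpha/(n+1)$. Both papers cover curvature in $L^p$ by taking $\alpha=s-n/p$.

More is known under the stronger hypothesis that the error is at most $C|E\Delta F|$. In that case every exponent below $s$ is obtained in [DVV], and estimates uniform as $s\to1$ are proved in [FFMMM], following [CV]. A footnote in [DSVV] indicates the same range of exponents for $\rho(t)=Ct^s$. By Theorem 1.2, the best exponent for that modulus is in fact $s/2$.

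The proofs in [CG, DSVV] test almost minimality near a contact point, on a set of very small volume, and dividing by that volume costs a power that depends on the dimension. We measure flatness in $L^1$ instead and use competitors of unit width, as in De Giorgi's classical scheme. There are three steps:

1. Cutting the set along a family of cones shows that a non-local tilt energy is much smaller than the flatness.
2. The tilt energy controls the distance from the set to a subgraph.
3. Shearing the set shows that the corresponding function solves a linear equation of order $1+s$, up to an error controlled by the tilt energy and $\sqrt\rho$.

Several ideas are borrowed. The tilt energy is the remainder in the calibration of half-spaces of Cabré [Ca] and Pagliari [P]. The subgraph is the vertical rearrangement of Cozzi and Lombardini [CL]. Wang and Wang [WW] recently used that rearrangement, a weak equation for its height and the classical tilt excess to study *stationary* sets. Treating the constant part of the far field separately is in the spirit of [DSV].

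**Remark.** Theorem 1.1 contains [CG, Theorem 1.1]. Indeed, the assumptions there imply (D), so $\rho(r_0)\le\delta_0$ for some $r_0\le1/2$. A set that is $\frac12\delta_0r_0$-flat in $B_1$ is $\delta_0$-flat in $B_{r_0}(x)$ for every $x\in\partial E\cap B_{1/2}$, and the theorem applies in these balls. It also answers the question about uniformity as $s\to1$ raised in the introduction of [CG].

Section 2 contains the definitions and two identities for the energy. Section 3 presents the examples, which prove the optimality statements. Section 4 gives density estimates, and Section 5 carries out the three steps above. Theorem 1.1 is proved in Section 6, and the applications in Section 7.

## 2. Definitions and notation

Throughout, $n\ge2$, $s\in[s_0,1)$, and $\Omega$ is a bounded Lipschitz domain. A constant is *universal* if it depends only on $n$ and $s_0$. Unless stated otherwise, $C$ and $c$ are universal. We write $x=(x',x_n)$, denote balls of $\mathbb R^{n-1}$ by $B'_r$, and put $Z_r=B'_r\times\mathbb R$.

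The boundary $\partial E$ is the closed set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. Thus $\chi_E$ is a.e. constant on every connected open set that misses $\partial E$.

**Definition 2.1.** $E$ is *$\delta$-flat* in $B_r(x_0)$ if $\partial E\cap B_r(x_0)\subset\{|(x-x_0)\cdot e|\le\delta r\}$ for some unit vector $e$.

Let $K(z)=(1-s)|z|^{-n-s}$ and

$$L(A,B)=\int_A\int_BK(x-y)\,dy\,dx,\qquad J_s(E;\Omega)=L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega).$$

The difference $J_s(E;\Omega)-J_s(F;\Omega)$ does not depend on $\Omega\supset E\Delta F$, and we write it as $J_s(E)-J_s(F)$.

**Definition 2.2.** Let $\rho:(0,d)\to[0,\infty)$ be non-decreasing and $\kappa\ge0$. A set $E$ with $J_s(E;\Omega)<\infty$ is *$(J_s,\rho,d)$-minimal in $\Omega$ with slack $\kappa$* if

$$J_s(E;\Omega)\le J_s(F;\Omega)+\rho(r)r^{n-s}+\kappa\, r^{-n-s}|E\Delta F|^2$$

whenever $x_0\in\partial E\cap\Omega$, $r<\min(d,\operatorname{dist}(x_0,\partial\Omega))$ and $E\Delta F\subset B_r(x_0)$.

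When no slack is mentioned, $\kappa=0$, and this is the definition of [CG]. We will prove Theorem 1.1 allowing any slack $\kappa\le\delta_0$, which is what gives the endpoint in Theorem 1.3. The rescaled set $(E-x)/r$ is $(J_s,\rho(r\,\cdot),d/r)$-minimal with the same slack.

**Definition 2.3.** For a half-space $H$, not necessarily with $x\in\partial H$, let

$$\beta(x,r;H)=r\int_{E\Delta H}\frac{dy}{(r+|y-x|)^{n+1}},\qquad \beta(x,r)=\inf_H\beta(x,r;H).$$

This quantity is scale invariant and universally bounded. Moreover $\beta(x,r)\le(R/r)^n\beta(x,R)$ for $r\le R$.

**Definition 2.4.** Let

$$L^+(A,B)=\int_A\int_B\chi_{\{x_n>y_n\}}K(x-y)\,dy\,dx .$$

The *tilt energy* of $F$ is $T(F)=L^+(F,F^c)$. If $W\subset\mathbb R^{n-1}\times\mathbb R^{n-1}$ is symmetric under exchange of the factors, $T_W(F)$ denotes the same integral restricted to $(x',y')\in W$.

In double integrals over $(x',y')$ we abbreviate

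$$z'=x'-y',\qquad [u]=u(x')-u(y'),\qquad k=K(z',0).$$

Note that

$$\int_{\mathbb R^{n-1}}\min(|z'|^2,|z'|)\,k\,dz'\le C. \tag{2.1}$$

We also use two functions of $w\in\mathbb R$, whose dependence on $z'$ is suppressed:

$$\Psi(w)=\int_0^{|w|}(|w|-h)K(z',h)\,dh,\qquad q(w)=k\min(w^2,|w||z'|).$$

**Lemma 2.5.** *There is a universal $c_1>0$ such that:*

*(a) $\Psi'$ is odd, $0<\Psi''\le k$, and $|\Psi'|\le Ck|z'|$;*

*(b) $\Psi(w+\psi)-\Psi(w)-\Psi'(w)\psi\ge c_1q(\psi)$ whenever $|w|\le|z'|$;*

*(c) $|z'|\,|\Psi'(w)-kw|\le C\Psi(w)$ for all $w$.*

*Proof.* We have $\Psi''(h)=K(z',h)=k(1+h^2/|z'|^2)^{-(n+s)/2}$, which gives (a). The left side of (b) equals $\int_0^{|\psi|}(|\psi|-h)K(z',w+h\operatorname{sgn}\psi)\,dh$. Keeping only $h\le\frac12\min(|\psi|,|z'|)$, where the kernel is at least $ck$, gives (b). Finally, $0\le k-K(z',h)\le Ck\min(1,|h|/|z'|)$. So the left side of (c) is at most $Cq(w)$, and $c_1q\le\Psi$ by (b) at the base point $0$. ∎

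**Lemma 2.6.** *Let $H=\{x_n<0\}$, and let $F\Delta H$ be contained in a ball $B$. Then*

$$J_s(F;B)=J_s(H;B)+2T(F). \tag{2.2}$$

*Define the height of $F$ by $u(x')=\int_{\mathbb R}(\chi_F-\chi_H)(x',t)\,dt$, and set*

$$N_\pm(x',y',h)=\int_{\mathbb R}\big(\chi_F(x',t)-\chi_F(y',t-h)\big)_\pm dt,\qquad D=\min(N_+,N_-)\ge0 .$$

*Then, for every symmetric $W$,*

$$2T_W(F)=\iint_W\Big(\Psi([u])+\int_{\mathbb R}D(x',y',h)K(z',h)\,dh\Big)dx'dy'. \tag{2.3}$$

*If $F$ is a subgraph, then $D=0$.*

*Proof.* For $z_n>0$ put $a_F(x)=\chi_F(x)-\chi_F(x-z)$ and $U=B\cup(B+z)$. Then

$$J_s(F;B)=\int_{z_n>0}K(z)\int_U|a_F|\,dx\,dz,\qquad T(F)=\int_{z_n>0}K(z)\int_{\mathbb R^n}(a_F)_+\,dx\,dz .$$

Outside $U$ we have $a_F=a_H\le0$. Also $\int_Ua_F=\int_Ua_H=-\int_U|a_H|$. Hence (2.2) follows from $|a|=2a_+-a$.

Next, $N_+-N_-=[u]-h$, so $N_+=([u]-h)_++D$. Moreover $D(x',y',h)=D(y',x',-h)$. Symmetrizing the identity $T_W(F)=\iint_W\int_0^\infty N_+K(z',h)\,dh$ in $(x',y')$ gives (2.3). For a subgraph the vertical sections are half-lines, so one of $N_\pm$ vanishes. ∎

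## 3. Examples

In this section constants may depend on $s$ and on the data of the example.

**Example 1. [Graphs of small slope]** For $v:\mathbb R^{n-1}\to\mathbb R$ let

$$M(v)=\sup_{x'}\int|v(x'+z')+v(x'-z')-2v(x')|\,k\,dz',\qquad N(v)=\sup_{x'}\Big(\int|v(x'+z')-v(x')|^2k\,dz'\Big)^{1/2}.$$

Both are seminorms.

**Lemma 3.1.** *Let $v,w$ have compact support and Lipschitz constants at most $\frac12\min(1,c_1)$. Let $E$ be the subgraph of $u=v+w$. If $E\Delta F\subset B_r(x_0)$, then*

$$J_s(E)-J_s(F)\le C\big(M(v)^2r^{n+s}+N(w)^2r^{n-1}\big).$$

*Proof.* The height of $F$ is $u+\varphi$, where $|\varphi|\le2r$ and $\varphi=0$ outside $B'_r(x_0')$. Let $W$ be the set of pairs with at least one point in $B'_r(x_0')$. By Lemma 2.6,

$$J_s(F)-J_s(E)\ge\iint_W\big(\Psi([u]+[\varphi])-\Psi([u])\big).$$

Considering separately $|[\varphi]|\le|z'|$ and $|[\varphi]|>|z'|$, we find

$$|\Psi'([u])-\Psi'([v])|\,|[\varphi]|\le k|[w]|\,|[\varphi]|\le\tfrac{c_1}2q([\varphi])+Ck[w]^2 .$$

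By Lemma 2.5(b), the integrand is therefore at least

$$\Psi'([v])[\varphi]+\tfrac{c_1}2q([\varphi])-Ck[w]^2 .$$

Integrate this over $W\cap\{|z'|>\eta\}$, with $\eta<r$. Since $\Psi'$ is odd, the first term gives

$$\int\varphi(x')\int_{|z'|>\eta}\Big(\Psi'\big(v(x')-v(x'-z')\big)-\Psi'\big(v(x'+z')-v(x')\big)\Big)dz'dx'\ge-M(v)\int|\varphi| .$$

The second gives at least $cr^{-1-s}\int\varphi^2$, as one sees from the pairs with $|z'|>2r$. The third gives at least $-CN(w)^2r^{n-1}$. Now use $cr^{-1-s}\varphi^2-M(v)|\varphi|\ge-CM(v)^2r^{1+s}$ on $B'_r(x_0')$, and let $\eta\to0$. ∎

With $w=0$, the lemma shows that the subgraph of a small smooth bump is $(J_s,Ct^{2s},1)$-minimal. By (2.2) it is not a minimizer. So $\rho=o(t^s)$ does not force minimality, contrary to an expectation stated in [CG, Section 2].

**Example 2. [A normal that turns as fast as possible]** We prove Theorem 1.2. Fix $\zeta\in C_c^\infty(B_1')$ with $\zeta=1$ on $B'_{1/2}$. For small $\lambda>0$ set

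$$\phi_j(x')=x_1\zeta(2^jx'),\qquad b_j=\pm\sqrt{\rho(2^{-j})},\qquad S_j=\sum_{i=1}^jb_i,\qquad u=\lambda\sum_{j\ge1}b_j\phi_j .$$

If (D) holds, take all signs positive. Otherwise $\sum|b_j|=\infty$, and we choose the signs so that $S_j$ is bounded but not convergent.

At any $x'\ne0$, the gradient $\nabla\phi_j(x')$ equals $e_1$ for all $j$ below some index and vanishes for all $j$ above it. As the $S_j$ are bounded, every block of consecutive terms of $u$ has Lipschitz constant at most $C\lambda$.

Given $r<1$, let $v$ collect the terms with $2^{-j}>r$, and $w$ the others. By scaling, $M(\phi_j)=C2^{js}$ and $N(\phi_j)=C2^{-j(1-s)/2}$. We have $\rho(t)\le\rho(r)(t/r)^\alpha$ for $t>r$, with $\alpha<2s$, and $\rho(t)\le\rho(r)$ for $t\le r$. Summing two geometric series gives

$$M(v)\le C\lambda\sqrt{\rho(r)}\,r^{-s},\qquad N(w)\le C\lambda\sqrt{\rho(r)}\,r^{(1-s)/2}.$$

By Lemma 3.1, the subgraph $E$ of $u$ is $(J_s,C\lambda^2\rho,1)$-minimal. For small $\lambda$ it is therefore $(J_s,\rho,1)$-minimal and $\delta$-flat in $B_1$.

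At $\xi_j=2^{-j-1}e_1$ we have $u(\xi_j)=\lambda S_j|\xi_j|$ and $\nabla u(\xi_j)=\lambda S_je_1$. If (D) fails, $u$ is thus not differentiable at $0$. If (D) holds, the series converges in $C^1$ and

$$|\nabla u(0)-\nabla u(\xi_j)|=\lambda\sum_{i>j}\sqrt{\rho(2^{-i})}\ge c\lambda\int_0^{2^{-j}}\frac{\sqrt{\rho(t)}}t\,dt,$$

where we used $\rho(2t)\le4\rho(t)$. The points $x_j=(\xi_j,u(\xi_j))$ satisfy $|x_j|\le2^{-j}$, and Theorem 1.2 follows. ∎

**Example 3. [Prescribed non-local mean curvature]** Let $E$ be as in Theorem 1.3, and let $E\Delta F\subset B_r(x_0)\subset\Omega$. Put $V=r^{-n}|E\Delta F|$ and $A=r^{s-n/p}\|g\|_{L^p}$. Hölder's inequality gives

$$J_s(E)-J_s(F)\le r^{n-s}AV^{1-1/p}.$$

In particular $E$ is almost minimal with $\rho(t)=Ct^{s-n/p}$, so Theorem 1.4 applies to it.

A slack $\kappa\in(0,1)$ improves the modulus. Distinguishing whether or not $A\le\kappa V^{1+1/p}$, we get

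$$AV^{1-1/p}\le\kappa V^2+\kappa^{-1}A^{2p/(p+1)}.$$

Hence $E$ is almost minimal with slack $\kappa$ and modulus

$$\rho(t)=\kappa^{-1}\|g\|_{L^p}^{2p/(p+1)}\,t^{2a_p}. \tag{3.1}$$

For $p=\infty$ the exponent $2p/(p+1)$ is read as $2$.

**Example 4. [The exponent $a_p$ cannot be raised]** Let $a_p<a<s$ if $p<\infty$, and $s<a<1$ if $p=\infty$. We show that $E=\{x_n<|x'|^{1+a}\}$ satisfies the hypothesis of Theorem 1.3 in $B_1$, for some $g\in L^p$. Its boundary is $C^{1,a}$ and no better, so letting $a\downarrow a_p$ proves the last sentence of that theorem. We calibrate by a foliation, as in [Ca]. For the classical examples see [SS1].

For $t\in\mathbb R$ let

$$m=\big(|x'|^2+|t|^{2/(1+a)}\big)^{1/2},\qquad u_t(x')=m^{1+a}+2t .$$

The term $m^{1+a}$ is the $\ell^{2/(1+a)}$ norm of $(|x'|^{1+a},t)$, so it is $1$-Lipschitz in $t$. Hence $x_n=u_{\tau(x)}(x')$ defines a continuous function $\tau$, and $E=\{\tau<0\}$. The function $(x',\lambda)\mapsto(|x'|^2+\lambda^2)^{(1+a)/2}$ is homogeneous and smooth away from the origin, so

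$$|u_t(x'+z')+u_t(x'-z')-2u_t(x')|\le C\min(|z'|^{1+a},m^{a-1}|z'|^2). \tag{3.2}$$

Let $K_\eta=K\chi_{\{|z'|>\eta\}}$, an integrable kernel, and let $J^\eta$ be the corresponding energy in $B_1$. Put $\xi(x,y)=\operatorname{sgn}(\tau(y)-\tau(x))$. Then $|\chi_F(x)-\chi_F(y)|\ge\xi(x,y)(\chi_F(x)-\chi_F(y))$, with equality for $F=E$. By antisymmetry of $\xi$, if $F\Delta E\subset B_1$ then

$$J^\eta(F)-J^\eta(E)\ge\int(\chi_F-\chi_E)\,h_\eta,\qquad h_\eta(x)=\int\xi(x,y)K_\eta(x-y)\,dy .$$

Integrating first in $y_n$, with $t=\tau(x)$, gives

$$h_\eta(x)=-2\int_{|z'|>\eta}\Psi'\big(u_t(x'+z')-u_t(x')\big)\,dz'.$$

For $|z'|>1$ use $|\Psi'|\le Ck|z'|$. For $|z'|\le1$ pair $z'$ with $-z'$ and use Lemma 2.5(a) and (3.2). This shows that, for $x\ne0$, $h_\eta(x)$ converges to a limit $h(x)$ as $\eta\to0$, and $|h_\eta|\le C(1+m^{a-s})$.

If $a>s$, this majorant is bounded in $B_1$. Suppose $a<s$. The set $\{m\le\lambda\}$ lies in $\{|x'|\le\lambda,\ |x_n|\le3\lambda^{1+a}\}$, which has measure $C\lambda^{n+a}$. So the majorant belongs to $L^p(B_1)$ when $(s-a)p<n+a$, that is, when $a>a_p$. Letting $\eta\to0$, we see that $E$ is a minimizer for $g=-h$.

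## 4. First estimates: both phases have positive density

The argument below is that of [DSVV, Section 2], which goes back to [CRS]. We include it to account for the slack and for the dependence on $s$. We use the fractional Sobolev inequality of Maz'ya and Shaposhnikova [MS, Theorem 1]. In our normalization it gives, for bounded sets $A$,

$$|A|^{(n-s)/n}\le C(n)\,L(A,A^c). \tag{4.1}$$

**Proposition 4.1.** *There are universal $\eta_0\in(0,\frac1{16})$ and $c_0>0$ with the following property. Let $E$ be $(J_s,\rho,d)$-minimal in $\Omega$ with slack $\kappa$, where $\rho,\kappa\le\eta_0$. If $x\in\partial E$, $B_{2r}(x)\subset\Omega$ and $r<d$, then*

$$|E\cap B_r(x)|\ge c_0r^n,\qquad|E^c\cap B_r(x)|\ge c_0r^n .$$

*Proof.* Passing to complements, it suffices to prove the first bound. For $y\in B_{r/2}(x)$ and $t\le r/2$ let $\vartheta(t)=t^{-n}|E\cap B_t(y)|$.

*Claim. If $\vartheta(t)\le\eta_0$, then $\vartheta(t/2)\le\eta_0$.*

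We take $\eta_0<|B_1|$. If $B_t(y)$ misses $\partial E$, then $\vartheta(t)=0$ and the claim is clear. Otherwise $B_t(y)$ lies in an admissible ball of radius $2t$ centered on $\partial E$. For $\tau\in(t/2,t)$ let $A=E\cap B_\tau(y)$. Comparison with $E\setminus A$ gives $L(A,E^c)\le L(A,E\setminus A)+C\eta_0t^{n-s}$. Hence

$$L(A,A^c)\le2L(A,B_\tau(y)^c)+C\eta_0t^{n-s}\le C(1-s)\int_A(\tau-|\xi-y|)^{-s}d\xi+C\eta_0t^{n-s}.$$

Apply (4.1) and average in $\tau$. The integration in $\tau$ cancels the factor $1-s$, and we obtain $\vartheta(t/2)\le C(\vartheta(t)+\eta_0)^{n/(n-s)}$. Since $n/(n-s)\ge n/(n-s_0)>1$, the claim holds for small $\eta_0$.

Suppose now that $|E\cap B_r(x)|\le\eta_0(r/2)^n$. Then $\vartheta(2^{-j}r)\le\eta_0$ for all $j\ge1$ and all $y\in B_{r/2}(x)$. So $E$ has no Lebesgue density point in $B_{r/2}(x)$, which contradicts $x\in\partial E$. ∎

## 5. The tilt estimate and the linearized equation

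Throughout this section $E$ is $(J_s,\varrho,20)$-minimal in $B_{20}(x_0)$ with slack $\kappa$, where $\varrho,\kappa\le\eta_0$ are constants. We assume that $x_0\in\partial E$ and that, for some half-space $H$,

$$\beta(x_0,1;H)\le\epsilon,\qquad0<\epsilon\le\epsilon_0 .$$

Here $\epsilon_0$ is a small universal constant. We choose coordinates in which $H=\{x_n<0\}$ and $x_0'=0$. All errors will be bounded in terms of

$$\sigma=\epsilon^{1+1/n}+\sqrt\kappa\,\epsilon+\sqrt\varrho\ \le1 .$$

We first replace the distant part of $E$ by a forcing term. Let

$$G=(E\cap B_{10})\cup(H\setminus B_{10}),\qquad f(x)=\int_{B_{10}^c}(\chi_H-\chi_E)(y)K(x-y)\,dy,\qquad\Lambda=\sup_{B_8}|f|<\infty .$$

**Lemma 5.1.** *With $b=C\epsilon^{1/n}\le1/4$ we have $|x_0|\le b$ and, up to a null set,*

$$G\Delta H\subset B_{10}\cap\{|x_n|\le b\},\qquad|G\Delta H|\le C\epsilon .$$

*Moreover $|\nabla f|+|D^2f|\le C\epsilon$ in $B_8$, and $T(G)<\infty$. Whenever $F\Delta G\subset B_8$,*

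$$T(G)\le T(F)+\int(\chi_F-\chi_G)f+C\varrho+C\kappa|F\Delta G|^2. \tag{5.1}$$

*Proof.* The bound on $\beta$ gives $|(E\Delta H)\cap B_{20}(x_0)|\le C\epsilon$. Let $x\in\partial E\cap B_{11}(x_0)$ and $r=\min(1,|x_n|)$. The ball $B_r(x)$ lies on one side of $\partial H$, so $c_0r^n\le C\epsilon$ by Proposition 4.1. Hence $|x_n|\le b$, and in particular $|x_0|\le b$. It follows that $\chi_E$ is constant on each of the two caps $B_{10}\cap\{\pm x_n>b\}$. For small $\epsilon$ it must equal $\chi_H$ there.

For $x\in B_8$ and $|y|\ge10$, the first two derivatives of $K(x-y)$ are bounded by $C(1+|y-x_0|)^{-n-1}$. This gives the estimates on $f$. Also $J_s(G;B_{10})\le J_s(E;B_{10})+L(B_{10},B_{10}^c)$, so $T(G)<\infty$ by (2.2).

Finally, let $\tilde F=(F\cap B_{10})\cup(E\setminus B_{10})$. Then $\tilde F\Delta E=F\Delta G\subset B_9(x_0)$. Using $|a-a'|=a+a'-2aa'$ for $a,a'\in\{0,1\}$, we find

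$$J_s(\tilde F)-J_s(E)=J_s(F)-J_s(G)+2\int(\chi_F-\chi_G)f .$$

Almost minimality and (2.2) now give (5.1). ∎

From now on $u$ is the height of $G$, so $\|u\|_{L^1}\le C\epsilon$. We set

$$W=\{(x',y'):x'\in B_4'\text{ or }y'\in B_4'\},\qquad\mathcal E=T_W(G).$$

**Lemma 5.2 (Tilt estimate).** $\ \mathcal E\le C(b\epsilon+\Lambda\epsilon+\varrho)$.

*Proof.* Let $G^+=G\setminus H$ and $G^-=H\setminus G$. For $\tau\in(5,6)$ we remove from $G$ the set

$$A_\tau=\{x\in G^+:|x'|<\tau+x_n/b\}\subset B_8 .$$

By additivity of $L^+$,

$$T(G)-T(G\setminus A_\tau)=L^+(A_\tau,G^c)-L^+(G\setminus A_\tau,A_\tau).$$

Since $G^+\cap Z_5\subset A_\tau$ and $|A_\tau|\le C\epsilon$, inequality (5.1) gives

$$L^+(G^+\cap Z_5,G^c)\le L^+(G\setminus A_\tau,A_\tau)+C(\Lambda\epsilon+\varrho+\epsilon^2). \tag{5.2}$$

Suppose $x\in G\setminus A_\tau$, $y\in A_\tau$ and $x_n>y_n$. Then both points lie in $G^+$, and

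$$|y'|-y_n/b<\tau\le|x'|-x_n/b .$$

For a fixed pair, with $z=x-y$, these $\tau$ form a set of measure at most $(|z'|-z_n/b)_+$. Using $K(z)\le k$ and (2.1),

$$\int_5^6L^+(G\setminus A_\tau,A_\tau)\,d\tau\le|G^+|\int_{B'_{20}}k\int_0^\infty(|z'|-z_n/b)_+\,dz_n\,dz'=\frac b2|G^+|\int_{B'_{20}}k|z'|^2dz'\le Cb\epsilon .$$

Averaging (5.2) in $\tau$, we get $L^+(G^+\cap Z_5,G^c)\le C(b\epsilon+\Lambda\epsilon+\varrho)$. Applied to the reflection of $E^c$ across $\partial H$, the same argument gives this bound for $L^+(G,G^-\cap Z_5)$.

Every pair $x\in G$, $y\notin G$ with $x_n>y_n$ has $x\in G^+$ or $y\in G^-$. So the two bounds cover all pairs with both points in $Z_5$. The other pairs counted in $\mathcal E$ have $|z'|\ge1$, $0<z_n\le2b$, and one point in $G\Delta H$. They contribute at most $Cb\epsilon$. ∎

Next we show that $G$ is close to the subgraph of its height, with an error linear in $\mathcal E$. The dyadic summation in Step 1, which keeps the constant bounded as $s\to1$, is a device familiar from [BBM].

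**Lemma 5.3.** $\ |(G\Delta\{x_n<u(x')\})\cap Z_1|\le C\mathcal E$.

*Proof.* *Step 1.* Let

$$\mu(h)=|\{x\in G\cap Z_1:x-he_n\notin G\}|,\qquad\tilde\mu(z)=|\{x\in G\cap Z_2:x-z\notin G\}| .$$

Then $\mu(h)=0$ for $h>1$, and $\int_{z_n>0}\tilde\mu K\le\mathcal E$. We claim that

$$\mu(h)\le Ch^s\mathcal E\qquad(0<h\le1). \tag{5.3}$$

Let $z\in B^h:=B_{h/8}(he_n/2)$. Considering whether or not the intermediate point $x-z$ belongs to $G$, we see that $\mu(h)\le\tilde\mu(z)+\tilde\mu(he_n-z)$. The ball $B^h$ is invariant under $z\mapsto he_n-z$, and $K\ge(1-s)h^{-n-s}$ on it. Averaging over it gives

$$(1-s)h^{-s}\mu(h)\le C\int_{B^h}\tilde\mu K .$$

Inserting intermediate points on the vertical line also gives $\mu(h)\le2^j\mu(2^{-j}h)$. The balls $B^{2^{-j}h}$, $j\ge0$, are disjoint, so summation yields

$$h^{-s}\mu(h)\,(1-s)\sum_{j\ge0}2^{-j(1-s)}\le C\mathcal E .$$

As $(1-s)\sum_{j\ge0}2^{-j(1-s)}\ge1$, this proves (5.3).

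*Step 2.* Let $I\subset\mathbb R$ be such that $I^+=I\cap(0,\infty)$ and $I^-=(-\infty,0)\setminus I$ have the same finite measure $a>0$. We claim that

$$\iint_{t\in I,\ t'\notin I,\ t>t'}\frac{dt\,dt'}{t-t'}\ge\frac a{16}. \tag{5.4}$$

If $t\in I^+$ and $t>2a$, then $|(t-2a,t)\setminus I|\ge a$, so the integral in $t'$ is at least $1/2$. Thus (5.4) holds if half of $I^+$ lies above $2a$. By symmetry it holds if half of $I^-$ lies below $-2a$. In the remaining case, the pairs in $(I^+\cap(0,2a))\times(I^-\cap(-2a,0))$ contribute at least $(a/2)^2/(4a)=a/16$.

*Step 3.* By the definition of $u$, Step 2 applies to each vertical section of $G$ translated by $-u(x')$. Integrating over $x'\in B_1'$ and using (5.3),

$$|(G\Delta\{x_n<u\})\cap Z_1|\le32\int_0^1\mu(h)\,\frac{dh}h\le C\mathcal E .\qquad∎$$

We now derive the equation for $u$. Let $f_0=f(\cdot,0)$ and

$$\mathcal L\varphi(x')=\mathrm{p.v.}\int_{\mathbb R^{n-1}}[\varphi]\,k\,dy' .$$

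The symbol of $\mathcal L$ is $c_s|\xi|^{1+s}$, where $c_s=\int(1-\cos z_1)\,k\,dz'$ lies between two positive universal constants.

**Theorem 5.4 (Linearized equation).** *We have $\mathcal E\le C\sigma$ and $\|f_0\|_{C^2(B_4')}\le C(\epsilon+\sqrt\varrho)$. For every $\varphi\in C_c^\infty(B_4')$,*

$$\Big|\int u\,\mathcal L\varphi+\int f_0\,\varphi\Big|\le C\sigma\|\nabla\varphi\|_{L^\infty}. \tag{5.5}$$

*Proof.* Assume $|\nabla\varphi|\le1$, so that $|\varphi|\le4$ and $|[\varphi]|\le\min(|z'|,8)$. For $|t|\le1$ let

$$G_t=\{x+t\varphi(x')e_n:x\in G\}.$$

Then $G_t\Delta G\subset B_4'\times(-5,5)\subset B_8$, and $|G_t\Delta G|\le2|G\Delta H|+C|t|\le C(\epsilon+|t|)$.

*Step 1: the energy.* Passing from $G$ to $G_t$ replaces $u$ by $u+t\varphi$, and $D(x',y',h)$ by $D(x',y',h-t[\varphi])$. The integrand of (2.3) does not change outside $W$. By Lemma 2.5(a) and (c),

$$\Psi([u]+t[\varphi])-\Psi([u])\le tk[u][\varphi]+C|t|\Psi([u])+\tfrac12t^2k[\varphi]^2 .$$

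Since $|\partial_h\log K(z',h)|\le(n+1)/|z'|$, we also have

$$\int D(h-t[\varphi])K(z',h)\,dh=\int D(h)K(z',h+t[\varphi])\,dh\le(1+C|t|)\int D(h)K(z',h)\,dh .$$

Lemma 2.5 gives $|k[u][\varphi]|\le Ck|z'|\,|[\varphi]|+C\Psi([u])$, which is integrable on $W$ by (2.1). Restricting to $|z'|>\eta$, symmetrizing and letting $\eta\to0$, we get $\iint k[u][\varphi]=2\int u\mathcal L\varphi$. Thus (2.3) and (2.1) yield

$$T(G_t)-T(G)\le t\int u\,\mathcal L\varphi+C|t|\mathcal E+Ct^2 .$$

*Step 2: the forcing term.* Write $\chi_G=\chi_H+(\chi_G-\chi_H)$ and shear the two terms separately. This gives

$$\int(\chi_{G_t}-\chi_G)f=\int_{B_4'}\int_0^{t\varphi}f\,dx_n\,dx'+\int_{Z_4}(\chi_G-\chi_H)\big(f(x+t\varphi e_n)-f(x)\big)\,dx .$$

As $|\nabla f|\le C\epsilon$, the right side equals $t\int f_0\varphi+O(\epsilon t^2+\epsilon^2|t|)$.

*Step 3: conclusion.* Insert both estimates in (5.1):

$$-t\Big(\int u\,\mathcal L\varphi+\int f_0\varphi\Big)\le C\big(|t|(\mathcal E+\epsilon^2)+t^2+\varrho+\kappa\epsilon^2\big).$$

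The choices $t=\pm\sigma$ give

$$\Big|\int u\,\mathcal L\varphi+\int f_0\varphi\Big|\le C(\mathcal E+\sigma). \tag{5.6}$$

Apply this to one fixed $\varphi\ge0$ with $\int\varphi>0$. For this function $\|\mathcal L\varphi\|_{L^\infty}\le C$. Since $f$ oscillates by at most $C\epsilon$ in $B_8$, Lemma 5.2 gives

$$\Lambda\le C(\epsilon+\mathcal E+\sigma)\le C(\epsilon+\sqrt\varrho+\Lambda\epsilon).$$

For small $\epsilon_0$ the last term is absorbed, so $\Lambda\le C(\epsilon+\sqrt\varrho)$. This proves the bound on $f_0$. Lemma 5.2 then gives $\mathcal E\le C\sigma$, and (5.6) becomes (5.5). ∎

## 6. Flat boundaries are $C^1$ under the square root Dini condition

The operator $\mathcal L$ has order greater than one, so $\mathcal L\varphi=\psi$ has a Lipschitz local solution for every bounded $\psi$. By duality, (5.5) places $u$ within $C\sigma$ of a $C^2$ function in $L^1$. The tangent plane of that function gives a better half-space. The next two statements keep the assumptions of Section 5.

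**Lemma 6.1.** *There is $v$ with $\|v\|_{C^2(B_1')}\le C(\epsilon+\sqrt\varrho)$ and $\|u-v\|_{L^1(B_1')}\le C\sigma$.*

*Proof.* Fix a radial $\zeta\in C_c^\infty(B_1')$ equal to $1$ near $0$. Define $\Theta$ by

$$\hat\Theta(\xi)=\frac{\zeta(\xi/2)-\zeta(\xi)}{c_s|\xi|^{1+s}} .$$

It is a radial Schwartz function, and each of its Schwartz seminorms is bounded uniformly in $s$. The function

$$\Gamma_0(x')=\sum_{j\ge0}2^{j(n-2-s)}\Theta(2^jx')$$

has Fourier transform $(1-\zeta(\xi))/(c_s|\xi|^{1+s})$. The $j$-th term has $W^{1,1}$ norm at most $C2^{-js}$, so $\|\Gamma_0\|_{W^{1,1}}\le C$. By the rapid decay of $\Theta$, the function $\Gamma_1=(1-\zeta)\Gamma_0$ is Schwartz, again with uniform bounds.

Put $\Gamma=\zeta\Gamma_0$ and $S=\check\zeta+\mathcal L\Gamma_1$. Both are even, $\Gamma$ is supported in $B_1'$, and $\|\Gamma\|_{W^{1,1}}+\|S\|_{C^2(\mathbb R^{n-1})}\le C$. Taking Fourier transforms shows that

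$$\mathcal L(\Gamma*\psi)=\psi-S*\psi\qquad\text{for all }\psi\in C_c^\infty(B_1').$$

Let $v=S*u-\Gamma*f_0$ in $B_1'$. It satisfies the stated $C^2$ bound. Testing (5.5) with $\varphi=\Gamma*\psi$ gives $|\int(u-v)\psi|\le C\sigma\|\psi\|_{L^\infty}$, which is the $L^1$ bound. ∎

**Theorem 6.2 (Improvement of flatness).** *For every $\theta\in(0,1/2]$,*

$$\beta(x_0,\theta)\le C\theta|\log\theta|\,\epsilon+C\theta^{-n}\big(\epsilon^{1+1/n}+\sqrt\kappa\,\epsilon+\sqrt\varrho\big).$$

*Proof.* Let $\ell(x')=v(0)+\nabla v(0)\cdot x'$, $H'=\{x_n<\ell(x')\}$ and $\epsilon'=\epsilon+\sqrt\varrho$. We estimate $\beta(x_0,\theta;H')$, using $|y-x_0|\ge|y'|$.

In $B_1(x_0)\subset Z_1$ we have $E=G$. By Lemma 5.3, Theorem 5.4 and Lemma 6.1, this set differs there from the subgraph of $v$ by a set of measure at most $C\sigma$. Also $|v-\ell|\le C\epsilon'|y'|^2$. So $B_1(x_0)$ contributes at most

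$$C\theta^{-n}\sigma+C\theta\int_{B_1'}\frac{\epsilon'|y'|^2}{(\theta+|y'|)^{n+1}}\,dy'\le C\theta^{-n}\sigma+C\theta|\log\theta|\,\epsilon' .$$

Outside $B_1(x_0)$ we use $E\Delta H'\subset(E\Delta H)\cup(H\Delta H')$. This region contributes at most

$$C\theta\,\beta(x_0,1;H)+C\theta\int_{\mathbb R^{n-1}}\frac{|\ell(y')|}{(1+|y'|)^{n+1}}\,dy'\le C\theta\epsilon' .$$

Adding the two bounds proves the theorem. ∎

*Proof of Theorem 1.1, with any slack $\kappa\le\delta_0$.* Constants may now depend on $\gamma$ as well. We take $\delta_0\le\min(\eta_0,\gamma^2)$. The function $r^{-\gamma}\omega(r)$ is non-increasing. The function $\omega$ itself is non-decreasing, because for a.e. $r$

$$r\omega'(r)=\gamma\omega(r)-\sqrt{\rho(r)}\ge r^\gamma\big(\gamma-\sqrt{\rho(r)}\big)\ge0 .$$

*Step 1: decay of $\beta$.* With $C$ as in Theorem 6.2, fix $\theta\le1/2$ such that $C\theta|\log\theta|\le\theta^\gamma/2$. Then take $\epsilon_1\le\epsilon_0$ and $\delta_0$ so small that $C\theta^{-n}(\epsilon_1^{1/n}+\sqrt{\delta_0})\le\theta^\gamma/2$.

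Let $x\in\partial E\cap B_{3/4}$ and $r\le1/100$. Rescale Theorem 6.2, with $\varrho=\rho(20r)$, and let $\epsilon\downarrow\beta(x,r)$. We obtain

$$\beta(x,r)<\epsilon_1\quad\Longrightarrow\quad\beta(x,\theta r)\le\theta^\gamma\beta(x,r)+C\sqrt{\rho(20r)} . \tag{6.1}$$

By flatness, $\chi_E$ is constant on each of the caps $B_1\cap\{\pm y\cdot e>\delta_0\}$. For small $\delta_0$ the two constants differ, by Proposition 4.1 applied in $B_{1/8}(x)$. So $|(E\Delta H)\cap B_1|\le C\delta_0$ for some half-space $H$, and

$$\beta(x,r)\le C\delta_0r^{-n}+Cr .$$

Choose first $r_0\le1/100$ and then $\delta_0$ so that this gives $\beta(x,r_0)<\epsilon_1$. We also require $\theta^\gamma\epsilon_1+C\sqrt{\delta_0}<\epsilon_1$. Then (6.1) can be iterated along $r_j=\theta^jr_0$, and

$$\beta(x,r_j)\le Cr_j^\gamma\Big(1+\sum_{i<j}r_i^{-\gamma}\sqrt{\rho(20r_i)}\Big).$$

The $i$-th term of the sum is at most $C\int_{20r_i}^{40r_i}\sqrt{\rho(t)}\,t^{-1-\gamma}dt$. These intervals are disjoint and lie in $(r_j,1)$, so $\beta(x,r_j)\le C\omega(r_j)$. The properties of $\beta$ noted after Definition 2.3 extend this to

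$$\beta(x,r)\le C\omega(r)\qquad\text{for all }x\in\partial E\cap B_{3/4},\ r\le1/8. \tag{6.2}$$

*Step 2: uniform flatness.* For $x,r$ as in (6.2) there is a half-space $H_{x,r}=\{y:(y-x)\cdot\nu_{x,r}<a_{x,r}\}$, with $|\nu_{x,r}|=1$, such that

$$|(E\Delta H_{x,r})\cap B_{2r}(x)|\le C\omega(r)r^n .$$

We may assume $|a_{x,r}|\le r/2$. Indeed, otherwise Proposition 4.1 gives $\omega(r)\ge c$, and then any half-space with $x$ on its boundary will do.

We use an elementary fact. If $H_i=\{y\cdot\nu_i<a_i\}$ with $|\nu_i|=1$, $|a_1|\le1/2$ and $|a_2|\le2$, then

$$|\nu_1-\nu_2|+|a_1-a_2|\le C|(H_1\Delta H_2)\cap B_1| . \tag{6.3}$$

By compactness it is enough to check this when the left side is small. In that case both hyperplanes are affine graphs over $\nu_1^\perp$, and the $L^1$ norm of an affine function on a ball controls its coefficients.

Applying (6.3) in $B_r(x)$, we find

$$|\nu_{x,r}-\nu_{x,r'}|+r^{-1}|a_{x,r}-a_{x,r'}|\le C\omega(r)\qquad(r/2\le r'\le r). \tag{6.4}$$

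Since $a_{x,r}\to0$ as $r\to0$, it follows that

$$|a_{x,r}|\le C\sum_{j\ge0}2^{-j}r\,\omega(2^{-j}r)\le Cr\omega(r).$$

Now let $x\in\partial E\cap B_{1/2}$ and $y\in\partial E$ with $|y-x|\le r\le1/8$. Compare $H_{y,r}$ with $H_{x,r}$ in $B_r(y)$ by means of (6.3). Together with the bounds on $a_{x,r}$ and $a_{y,r}$, this gives

$$|\nu_{x,r}-\nu_{y,r}|+r^{-1}|(y-x)\cdot\nu_{x,r}|\le C\omega(r). \tag{6.5}$$

This proves (i).

*Step 3: the normal.* Assume (D). By Fubini's theorem,

$$\hat\omega(r):=\int_0^r\frac{\omega(t)}t\,dt=\frac1\gamma\Big(\omega(r)+\int_0^r\frac{\sqrt{\rho(t)}}t\,dt\Big)<\infty .$$

By (6.4), $\nu_{x,r}$ converges as $r\to0$ to a vector $\nu(x)$, and $|\nu(x)-\nu_{x,r}|\le C\hat\omega(r)$. Then (6.5) gives, for distinct $x,y\in\partial E\cap B_{1/2}$,

$$|\nu(x)-\nu(y)|+\frac{|(y-x)\cdot\nu(x)|}{|y-x|}\le C\hat\omega(|x-y|). \tag{6.6}$$

For $|x-y|>1/8$ this inequality is trivial.

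Fix a point of $\partial E\cap B_{1/2}$, and use coordinates in which it is the origin and $\nu(0)=e_n$. Let $Q=B_r'\times(-r,r)$, and fix a small $\eta>0$. For small $r$, (6.6) shows that $\partial E\cap Q\subset\{|y_n|\le\eta r\}$, and that any two points of $\partial E\cap Q$ satisfy $|x_n-y_n|\le|x'-y'|$.

By Proposition 4.1, $\chi_E$ takes different values on the two components of $Q\cap\{|y_n|>\eta r\}$. Hence every vertical segment joining them meets $\partial E$. So $\partial E\cap Q$ is a Lipschitz graph over $B_r'$. By (6.6) it is $C^1$, with normal $\nu$. This normal points outward, since the blow-ups of $E$ at $x$ converge to $\{y\cdot\nu(x)<0\}$.

Finally, if $\rho(t)=O(t^\alpha)$ with $\alpha<2\gamma$, then $\hat\omega(r)=O(r^{\alpha/2})$. ∎

## 7. Regular points and the singular set

*Proof of Theorem 1.3.* Fix $\gamma\in(a_p,1)$, and let $\delta_0$ be the constant of Theorem 1.1. By Example 3, $E$ is almost minimal with slack $\delta_0$ and the modulus (3.1), which is a multiple of $t^{2a_p}$. Let $x\in(\partial E\cap\Omega)\setminus\Sigma_E$. For small $r$, the set $E$ is $\delta_0$-flat in $B_r(x)$ and $\rho(r)\le\delta_0$. The version of Theorem 1.1 proved in Section 6 shows that $\partial E$ is $C^{1,a_p}$ in $B_{r/2}(x)$. Optimality was shown in Example 4. ∎

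For Theorem 1.4 we use the known results on sets that minimize $J_s$ in every ball. Their singular set has dimension at most $n-3$, and is empty for $n=2$ [CRS, SV]. For $s$ close to $1$ it has dimension at most $n-8$, and is empty for $n\le7$ [CV]. A standard blow-up argument transfers these bounds to almost minimal sets.

*Proof of Theorem 1.4.* Let $m\ge0$ be such that the singular set of every such minimizer is $\mathcal H^m$-null. It suffices to show that $\mathcal H^m(\Sigma_E)=0$. Suppose not. At $\mathcal H^m$-almost every point of a set, its upper density with respect to the Hausdorff content $\mathcal H^m_\infty$ is positive [G, Chapter 11]. So there are $x\in\Sigma_E$, $c>0$ and $r_j\to0$ such that the sets $E_j=(E-x)/r_j$ satisfy

$$\mathcal H^m_\infty(\Sigma_{E_j}\cap\overline B_1)\ge c . \tag{7.1}$$

By (D), $\rho(t)\to0$ as $t\to0$. Comparison with $E_j\setminus B_R$ bounds $J_s(E_j;B_R)$ for every $R$. By the compactness of the fractional Sobolev embedding, a subsequence converges in $L^1_{\rm loc}$ and a.e. to a set $E_\infty$.

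This set is a minimizer. Indeed, given $F$ with $F\Delta E_\infty\subset B_R$, let $F_j=(F\cap B_R)\cup(E_j\setminus B_R)$. Since $L(B_R,B_R^c)<\infty$, dominated convergence gives $J_s(F_j;B_R)\to J_s(F;B_R)$. Fatou's lemma and almost minimality then give $J_s(E_\infty;B_R)\le J_s(F;B_R)$.

By Proposition 4.1, every limit of points of $\partial E_j$ lies in $\partial E_\infty$. Let $y$ be a regular point of $\partial E_\infty$. Choose $r$ so that $\partial E_\infty\cap\overline B_r(y)$ lies within distance $\delta_0r/2$ of a hyperplane through $y$. For large $j$, the set $E_j$ is then $\delta_0$-flat in $B_r(y)$, and Theorem 1.1 gives $\Sigma_{E_j}\cap B_{r/2}(y)=\emptyset$.

Consequently, every open neighborhood of $\Sigma_{E_\infty}\cap\overline B_1$ contains $\Sigma_{E_j}\cap\overline B_1$ for large $j$. Since $\mathcal H^m(\Sigma_{E_\infty})=0$, there are such neighborhoods of arbitrarily small content. This contradicts (7.1). ∎
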